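\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\fb}{\mathbf{b}}
\newcommand{\fc}{\mathbf{c}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nA}[1]{\|#1\|_{\A}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Global weak solutions for all finite energy data to the Navier--Stokes equations with only vertical viscosity}
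\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an arbitrary open subset of $\R^3$, we show that the incompressible Navier--Stokes equations with viscosity in a single direction have a global weak solution in the natural energy class for every divergence-free $L^2$ datum. The solution is strongly continuous in time, and it satisfies Leray's energy inequality with any prescribed fraction $1-\varepsilon$ of the dissipation. In particular its kinetic energy never exceeds the initial one. For a dense set of data we obtain infinitely many solutions satisfying the inequality with the full dissipation. The proof rests on a convex integration scheme that converges in the energy class and respects the no-slip condition. The subsolutions are time averages of solutions to an auxiliary system with a bounded friction stress.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
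\tableofcontents

\section{Introduction}

An incompressible fluid in an open set $\Omega\subset\R^3$, in which horizontal friction is neglected, is described by a velocity $u=u(t,x)$ and a pressure $p=p(t,x)$. They solve the Cauchy problem
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t u+\Div(u\otimes u)+\nabla p=\nu\,\partial_3^2u,\\
&\Div u=0,\qquad u|_{t=0}=u^0,
\end{aligned}\right.
\end{equation}
where $\nu>0$ is fixed. The boundary is impermeable, and the fluid adheres to it wherever it is transversal to the vertical direction. We make no assumption on $\Omega$. The main examples are the whole space, the slab $\R^2\times(0,1)$ with no-slip walls, and bounded domains.

\subsection{Finite energy weak solutions and main results.}
Smooth solutions of \eqref{NS} conserve the quantity
\begin{equation}\label{defE}
\E[u](t):=\frac12\|u(t)\|^2+\nu\int_0^t\|\partial_3u(s)\|^2\,ds .
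\end{equation}
Here $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ are the norm and the scalar product of $L^2(\R^3)$, and functions on $\Omega$ are extended by zero. With full viscosity, the corresponding bound gives compactness and leads to the global weak solutions of Leray \cite{Leray} and Hopf \cite{Hopf}. The bound \eqref{defE} says nothing about horizontal oscillations, and their argument breaks down.

Let $W$ be the closure of $C_c^\infty(\Omega)$ for the norm $\|f\|_W^2:=\|f\|^2+\|\partial_3f\|^2$. We use the same letter for scalar, vector and matrix fields. Let $\D$ be the space of divergence-free fields in $C_c^\infty(\Omega;\R^3)$, and let $H$ and $V$ be its closures in $L^2$ and in $W$. The boundary conditions are encoded in these spaces. We write $E^0:=\frac12\|u^0\|^2$.

\begin{definition}[Global finite energy weak solutions]\label{def sol}
Let $u^0\in H$. A field $u\in C_{\rm weak}([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ is a weak solution of \eqref{NS} if $\E[u]$ is bounded and
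\begin{equation}\label{weak}
\ip{u(t)}{\varphi}=\ip{u^0}{\varphi}+\int_0^t\Big(\int u\otimes u:\nabla\varphi\,dx-\nu\ip{\partial_3u}{\partial_3\varphi}\Big)\,ds
\end{equation}
for all $t\ge0$ and all $\varphi\in\D$.
\end{definition}

Our main result is that such solutions always exist.

\begin{theorem}\label{thm main}
For every $u^0\in H$ and every $\varepsilon\in(0,1)$, there is a weak solution $u\in C([0,\infty);H)$ of \eqref{NS} such that
\begin{equation}\label{eps ineq}
\frac12\|u(t)\|^2+(1-\varepsilon)\,\nu\int_0^t\|\partial_3u\|^2\,ds\le\frac12\|u^0\|^2\qquad\text{for all }t\ge0 .
\end{equation}
If $u^0\neq0$, there are infinitely many of them.
\end{theorem}

It follows from a more precise statement. We call \emph{gauge} a continuous nondecreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ and $\omega(t)>0$ for $t>0$. A gauge may be arbitrarily small, and arbitrarily flat at the origin.

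\begin{theorem}\label{thm gauge}
For every $u^0\in H$ and every gauge $\omega$, there are infinitely many weak solutions $u\in C([0,\infty);H)$ of \eqref{NS} with $\E[u](t)\le E^0+\omega(t)$ for all $t\ge0$.
\end{theorem}

On a dense set of data the excess can be removed.

\begin{theorem}\label{thm dense}
There is a dense set of $u^0\in H$ for which \eqref{NS} has infinitely many weak solutions $u\in C([0,\infty);H)$ with $\E[u](t)\le E^0$ for all $t\ge0$.
\end{theorem}

These results settle the existence of global weak solutions in the energy class. They fall short of a complete analogue of Leray's theorem: we do not prove \eqref{eps ineq} with $\varepsilon=0$ for \emph{every} datum, and our inequalities are taken from the initial time only.

To our knowledge, no existence theorem was available for \eqref{NS} with general finite energy data. Much of the literature on anisotropic viscosity, starting with Chemin--Desjardins--Gallagher--Grenier \cite{CDGG}, treats two viscous directions. With one viscous direction, Paicu--Zhang \cite[Theorem 1.3]{PZ} obtained global solutions in the slab for small and horizontally regular data. Their proof uses the Poincar\'e inequality. In $\R^3$, global well-posedness for small data is stated as an open problem by Lin--Wu--Zhu \cite{LWZ}. Theorem \ref{thm main} gives global existence there for data of any size, but it gives neither regularity nor uniqueness.

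In dimension two, Demmel--Wiedemann \cite{DW1} proved that weak solutions in the energy class satisfy the energy equality, even with one viscous direction. Theorem \ref{thm gauge} with $u^0=0$ shows that this rigidity is lost in dimension three.

\subsection{The inviscid case.}
For $\nu=0$, the existence theory relies on the convex integration method of De Lellis--Sz\'ekelyhidi \cite{DLS1,DLS2}. Wiedemann \cite{W} constructed weak solutions on the torus for every datum, with an initial jump of the energy. Sz\'ekelyhidi--Wiedemann \cite{SW} obtained the energy inequality for a dense set of data, and Chen--Vasseur--Yu \cite{CVY} proved a counterpart for isentropic gases. Cheskidov--Zeng--Zhang \cite{CZZ} treated a class of rough data by means of an auxiliary dissipation that vanishes at $t=0$. Recently Demmel--Wiedemann \cite{DW2} proved that every $L^2$ datum on the torus has a weak solution whose kinetic energy never exceeds the initial one. Theorem \ref{thm main} establishes this property for \eqref{NS}, in any domain.

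Vertical viscosity was first handled within convex integration by Luo--Xin \cite{LX}. They used purely horizontal oscillations to construct H\"older continuous solutions of the three-dimensional Prandtl system and of related models. See also Boutros--Markfelder--Titi \cite{BMT} for generalized solutions of the primitive and Prandtl equations. The new difficulty here is to solve the Cauchy problem in the energy class. This requires the iteration to converge in $L^2_tV$, with control of the dissipation.

\subsection{Main ideas of the proof.}
We first construct a subsolution, that is, a solution of
\begin{equation}\label{NSR}
\partial_tv+\Div(v\otimes v+R)+\nabla p=\nu\,\partial_3^2v,\qquad \Div v=0,
\end{equation}
and we then remove the stress $R$.

\subsubsection*{Convex integration in the energy class}
As in Nash \cite{Nash}, we write $R=\sum_ja_j^2\,\xi_j\otimes\xi_j$ with constant directions $\xi_j$, and we treat one term at a time. Since the horizontal plane has dimension two, each $\xi_j$ is orthogonal to a horizontal vector $k$. The wave $a_j\,\phi(\lambda k\cdot x)\,\xi_j$ oscillates only horizontally, as in \cite{LX}. Its energy \emph{and} its dissipation are then asymptotically those of $a_j$, whatever the frequency $\lambda$.

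The phase cannot be transported by $v$, because the shear $\partial_3v$ would create high vertical frequencies. We keep it fixed and concentrate the profile $\phi$, which makes the transport error small. Such concentrated waves descend from \cite{DS,BV,MS}; see also \cite{BMS,CL}. We estimate every new error as a product of two functions in the energy class, one of which is small. A polarization identity turns this product into a sum of squares. No smoothness of $v$ and no inverse of the divergence is needed, so the geometry of $\Omega$ plays no role.

\subsubsection*{Construction of the subsolutions}
We add to \eqref{NS} a friction stress that is uniformly small in time and still gives local compactness. The resulting solution need not be strongly continuous, so we average it in time. As in \cite[Section 4]{CVY}, the stress created by averaging is a covariance. It is positive semidefinite, and half of its trace is the kinetic energy lost by averaging. We realize it with an almost sharp kinetic energy, at the price of a large constant in the dissipation. This constant is harmless, because the averages converge strongly in $L^2_tV$. It is, however, the reason why we cannot average two \emph{different} solutions, which is the step that gives the sharp inequality in \cite{DW2}.

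\medskip
Section \ref{sec blocks} contains the decomposition lemmas and the perturbation step. The iteration is carried out in Section \ref{sec ci}, and the subsolutions are constructed in Section \ref{sec sub}. The three theorems are proved in Section \ref{sec cauchy}.

\section{Building blocks of the iteration}\label{sec blocks}

Let $\A$ be the space of fields $f\in C((0,\infty);L^2)\cap L^2_{\rm loc}((0,\infty);W)$ such that
\[
\nA{f}^2:=\sup_{t>0}\E[f](t)<\infty .
\]
For each $t$, the quantity $\E[f](t)^{1/2}$ is a Hilbert seminorm. We set
\[
\B(f,g)(t):=\E[f+g](t)-\E[f](t)-\E[g](t)=\ip{f(t)}{g(t)}+2\nu\int_0^t\ip{\partial_3f}{\partial_3g}\,ds .
\]

\begin{definition}[Wave families]
A wave family is a countable collection $\fa=\{(a_j,\xi_j)\}$ of scalar functions $a_j\in\A$ and constant unit vectors $\xi_j$ such that $\E[\fa]:=\sum_j\E[a_j]$ is bounded. Its stress is
\[
R[\fa]:=\sum_ja_j^2\,\xi_j\otimes\xi_j .
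\]
The family is locally finite if only finitely many $a_j$ are nonzero on each compact subinterval of $(0,\infty)$.
\end{definition}

Note that $\|R[\fa](t)\|_{L^1}\le2\E[\fa](t)$. We write $R\simeq R'$ when $R-R'=\pi\,\id$ for a scalar function $\pi$. Two such stresses act in the same way on $\nabla\varphi$ for $\varphi\in\D$.

\subsection{Decomposition of stresses}
The first lemma handles small errors of either sign.

\begin{lemma}[Products]\label{lem product}
Let $f,g\in\A$. Suppose that either $S=f\otimes g+g\otimes f$ with $f,g$ vector fields, or $S=fg$ with $f$ scalar and $g$ a symmetric matrix field. Then there is a finite wave family $\fb$ with
\[
R[\fb]\simeq S,\qquad \E[\fb](t)\le C\big(\E[f](t)+\E[g](t)\big)\quad\text{for all }t,
\]
where $C$ is an absolute constant. There is also such a family with $\E[\fb]\le C\nA f\nA g$. In both cases the amplitudes vanish at the times when $f$ and $g$ both vanish.
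\end{lemma}

\begin{proof}
Expanding in components, we may assume that $S=fgM$, with $f,g$ scalar and $M$ a constant symmetric matrix. After diagonalizing $M$ and possibly changing the sign of $g$, we may assume that $M=e_1\otimes e_1$ for an orthonormal basis $(e_1,e_2,e_3)$. Then
\[
fg\,e_1\otimes e_1+\frac{(f-g)^2}4\,\id=\frac{(f+g)^2}4\,e_1\otimes e_1+\frac{(f-g)^2}4\,(e_2\otimes e_2+e_3\otimes e_3).
\]
This gives the first bound. For the second one, replace $(f,g)$ by $(\kappa f,g/\kappa)$ and optimize in $\kappa>0$.
\end{proof}

The second lemma is a form of Nash's decomposition \cite{Nash}. It loses almost nothing in the trace.

\begin{lemma}[Almost sharp decomposition]\label{lem nash}
For every $\theta>0$ there are finitely many unit vectors $\xi_j$ and Lipschitz functions $\gamma_j:\R^3\to[0,\infty)$ with $\gamma_j(0)=0$ such that
\[
\sum_j\gamma_j(h)^2\,\xi_j\otimes\xi_j=h\otimes h+\theta|h|^2\,\id\qquad\text{for all }h\in\R^3 .
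\]
\end{lemma}

\begin{proof}
Let $(e_i)$ be the canonical basis. Every symmetric matrix $M$ satisfies
\[
M=\sum_i\Big(M_{ii}-\frac13\Big)e_i\otimes e_i+\sum_{i<l}\sum_\pm\Big(\frac16\pm M_{il}\Big)\frac{(e_i\pm e_l)\otimes(e_i\pm e_l)}2 ,
\]
and the coefficients are positive near $M=\id$. Conjugating by $M_0^{1/2}$ gives a decomposition with fixed directions and positive affine coefficients near any $M_0>0$. We apply this to $M_0=h\otimes h+\theta\id$ with $|h|=1$. We then patch the local decompositions with finitely many smooth functions $\beta_l\ge0$ on the unit sphere such that $\sum_l\beta_l^2=1$. This defines smooth functions $\gamma_j$ on the sphere, which we extend by homogeneity of degree one.
\end{proof}

We shall apply these functions to averages.

\begin{lemma}[Quadratic means]\label{lem mean}
Let $\mu$ be a probability measure and let $s\mapsto f_s$ belong to $L^2(\mu;W)$. Let $\gamma$ be $L$-Lipschitz with $\gamma(0)=0$. Then $F:=\big(\int\gamma(f_s)^2\,d\mu(s)\big)^{1/2}$ belongs to $W$, and
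\[
\|\partial_3F\|^2\le L^2\int\|\partial_3f_s\|^2\,d\mu(s).
\]
\end{lemma}

\begin{proof}
Suppose first that $s\mapsto f_s$ takes finitely many values, all in $C_c^\infty(\Omega)$. Then $F$ is Lipschitz with compact support in $\Omega$, and $|\partial_3F|^2\le L^2\int|\partial_3f_s|^2d\mu$ almost everywhere. Such maps are dense in $L^2(\mu;W)$, and $f\mapsto F$ is Lipschitz from $L^2(\mu;L^2)$ to $L^2$. The general case follows by weak compactness in $W$.
\end{proof}

\subsection{The perturbation step}
We now trade one member of a wave family for a velocity field with almost the same energy and dissipation.

\begin{proposition}[Perturbation]\label{prop step}
Let $v,g_1,\dots,g_N\in\A$ be vector fields, let $\xi$ be a unit vector, and let $\delta>0$. Let $a\in\A$ be a scalar function whose time support is a compact subset of an open interval $I\Subset(0,\infty)$. Then there are a divergence-free field $w\in C_c^\infty(I\times\Omega)$ and a finite wave family $\fb$, with compact time support in $I$, such that
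\begin{equation}\label{step eq}
\partial_tw-\nu\partial_3^2w+\Div\big(v\otimes w+w\otimes v+w\otimes w-a^2\xi\otimes\xi+R[\fb]\big)
\end{equation}
is a gradient and, at all times,
\begin{equation}\label{step est}
\E[\fb]\le\delta,\qquad\big|\E[w]-\E[a]\big|\le\delta,\qquad\sum_{l=1}^N|\B(g_l,w)|\le\delta .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} We define the wave. Mollifying in time and using the density of $C^\infty_c(\Omega)$ in $W$, we find $\tilde a\in C_c^\infty(I\times\Omega)$ with $\nA{a-\tilde a}$ as small as we wish. Fix $\chi\in C_c^\infty(I\times\Omega)$ equal to $1$ on the support of $\tilde a$. Choose a unit vector $k$ with $k_3=0$ and $k\cdot\xi=0$.

Given $\mu>0$, choose smooth $1$-periodic functions $\phi$ and $h$ on $\R$ with
\[
\int_0^1\phi=0,\qquad\int_0^1\phi^2=1,\qquad h\phi=\phi,\qquad\int_0^1h^2\le\mu^2 .
\]
Let $\Phi$ and $\Psi$ be periodic with $\Phi'''=\phi$ and $\Psi''=\phi^2-1$. For a periodic function $P$ we write $P_\lambda(x):=P(\lambda k\cdot x)$. This function does not depend on $(t,x_3)$. We shall use that, as $\lambda\to\infty$,
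\begin{equation}\label{RL}
\int F\,P_\lambda\,dx\to\int_0^1P\int F\,dx\quad\text{uniformly for $F$ in compact subsets of }L^1 .
\end{equation}
Below, $O(\lambda^{-1})$ denotes a smooth field supported in the support of $\tilde a$ that is bounded by a constant times $\lambda^{-1}$, together with each of its derivatives in $(t,x_3)$. The constants may depend on $\tilde a$ and $\phi$.

Write $\partial_k=k\cdot\nabla$ and $\partial_\xi=\xi\cdot\nabla$, and set
\[
F:=\lambda^{-3}\tilde a\,\Phi_\lambda,\qquad A:=(\partial_kF)\,\xi-(\partial_\xi F)\,k,\qquad B:=\nabla A+\nabla A^T,\qquad w:=\Delta A .
\]
Then $\Div A=0$. Hence $\Div w=0$ and $w=\Div B$. Since $k\cdot\xi=0$, we have
\[
B=O(\lambda^{-1}),\qquad w=w^p+w^c,\qquad w^p:=\tilde a\,\phi_\lambda\,\xi,\qquad w^c=O(\lambda^{-1}).
\]
With $G:=\lambda^{-2}\tilde a^2\Psi_\lambda$, consider the Airy tensor
\[
T:=\partial_k^2G\;\xi\otimes\xi-\partial_k\partial_\xi G\,(\xi\otimes k+k\otimes\xi)+\partial_\xi^2G\;k\otimes k .
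\]
It satisfies $\Div T=0$ and $T=\tilde a^2(\phi_\lambda^2-1)\,\xi\otimes\xi+O(\lambda^{-1})$.

\medskip
{\bf Step 2.} We estimate the new stress. The expression \eqref{step eq} is a gradient as soon as $R[\fb]\simeq S$, where
\[
S:=(a^2-\tilde a^2)\,\xi\otimes\xi-(v\otimes w+w\otimes v)+S_0
\]
and
\[
S_0:=\tilde a^2\xi\otimes\xi-w\otimes w+T-\partial_tB+\nu\partial_3^2B=O(\lambda^{-1}).
\]
Each term of $S$ is a product of fields in $\A$ with compact time support in $I$. Indeed,
\[
a^2-\tilde a^2=(a-\tilde a)(a+\tilde a),\qquad v\otimes w=(h_\lambda\chi v)\otimes w^p+(\chi v)\otimes w^c,\qquad S_0=\chi S_0 .
\]
Lemma \ref{lem product} gives a finite family $\fb$ with $R[\fb]\simeq S$ and
\[
\E[\fb]\le C\Big(\nA{a-\tilde a}\nA{a+\tilde a}+\nA{h_\lambda\chi v}\nA{w^p}+\nA{\chi v}\nA{w^c}+\nA\chi\nA{S_0}\Big).
\]
The factors $h_\lambda$ and $\phi_\lambda$ commute with $\partial_3$, and $t\mapsto|\chi v|^2$ has compact range in $L^1$. Therefore \eqref{RL} shows that, uniformly in time,
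\[
\E[h_\lambda\chi v]\to\Big(\int_0^1h^2\Big)\E[\chi v],\qquad\E[w^p]\to\E[\tilde a],\qquad\B(g_l,w^p)\to0 .
\]
Also $\nA{w^c}+\nA{S_0}\to0$. Thus $\E[w]\to\E[\tilde a]$ and $\B(g_l,w)\to0$ uniformly, and
\[
\limsup_{\lambda\to\infty}\ \sup_t\E[\fb]\le C\big(\nA{a-\tilde a}\nA{a+\tilde a}+\mu\,\nA{\chi v}\nA{\tilde a}\big).
\]
We obtain \eqref{step est} by choosing first $\tilde a$, then $\mu$, and finally $\lambda$.
\end{proof}

\section{Iteration and convex integration}\label{sec ci}

We now give a precise meaning to \eqref{NSR}.

\begin{definition}[Subsolutions]\label{def sub}
A subsolution with datum $u^0\in H$ is a pair $(v,\fa)$, where $\fa$ is a wave family and $v\in\A\cap C((0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$, such that
\begin{equation}\label{weak sub}
\ip{v(t)}{\varphi}=\ip{u^0}{\varphi}+\int_0^t\Big(\int\big(v\otimes v+R[\fa]\big):\nabla\varphi\,dx-\nu\ip{\partial_3v}{\partial_3\varphi}\Big)\,ds
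\end{equation}
for all $t>0$ and all $\varphi\in\D$.
\end{definition}

For the rest of the paper we fix the intervals $J_i:=(2^{i-1},2^{i+1})$, $i\in\Z$, and nonnegative functions $\psi_i\in C_c^\infty(J_i)$ with $\sum_i\psi_i^2=1$ on $(0,\infty)$.

\begin{proposition}[From subsolutions to solutions]\label{prop ci}
Let $(v,\fa)$ be a subsolution with datum $u^0$, with $\fa$ locally finite, and let $\omega$ be a gauge. Then there is a weak solution $u\in C((0,\infty);H)$ with datum $u^0$ such that
\begin{equation}\label{ci energy}
\big|\E[u]-\E[v]-\E[\fa]\big|\le\omega\qquad\text{on }(0,\infty).
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} We set up the iteration. Replace each $(a,\xi)\in\fa$ by the pairs $(\psi_ia,\xi)$, $i\in\Z$. This changes neither $R[\fa]$ nor $\E[\fa]$. The family is still locally finite, and each amplitude now has compact time support. We enumerate its members, adding zeros if necessary.

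We start with $v_0:=v$ and an empty queue. At stage $m\ge1$, we put the $m$-th member of $\fa$ at the end of the queue and remove the first element of the queue, which we call $(a_m,\xi_m)$. Choose an open interval $I_m\Subset(0,\infty)$ containing the time support of $a_m$. We apply Proposition \ref{prop step} to $v_{m-1}$ and $(a_m,\xi_m)$ on $I_m$, with
\[
\{g_l\}=\{v,w_1,\dots,w_{m-1}\},\qquad\delta=\tfrac13\,2^{-m}\,\omega(\inf I_m).
\]
It gives a field $w_m$ and a finite family $\fb_m$. We set $v_m:=v_{m-1}+w_m$ and put the members of $\fb_m$ at the end of the queue.

All the quantities in \eqref{step est} vanish for $t\le\inf I_m$, and $\omega$ is nondecreasing. With $\delta_m(t):=\frac132^{-m}\omega(t)$, we therefore have at all times
\begin{equation}\label{stage}
\E[\fb_m]\le\delta_m,\qquad\big|\E[w_m]-\E[a_m]\big|\le\delta_m,\qquad|\B(v,w_m)|+\sum_{l<m}|\B(w_l,w_m)|\le\delta_m .
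\end{equation}
Let $\fa^m$ consist of the members of $\fa,\fb_1,\dots,\fb_m$ that have not been removed after stage $m$. By \eqref{step eq}, the pair $(v_m,\fa^m)$ is a subsolution with datum $u^0$. The queue is finite at each stage, so every member of $\fa$ and of each $\fb_l$ is eventually removed. Consequently
\begin{equation}\label{series}
\sum_{m\ge1}\E[a_m]=\E[\fa]+\sum_{m\ge1}\E[\fb_m],\qquad\E[\fa^m]\le\sum_{l>m}\E[a_l].
\end{equation}

\medskip
{\bf Step 2.} We pass to the limit. The function $\E[\fa]$ is bounded, and it is continuous on $(0,\infty)$ by local finiteness. The series $\sum\E[\fb_m]$ converges uniformly. By Dini's theorem, $\sum\E[a_m]$ converges locally uniformly on $(0,\infty)$. From \eqref{stage} we get, for $q>m$,
\[
\E[v_q-v_m]\le\sum_{l>m}\big(\E[a_l]+2\delta_l\big).
\]
Hence $v_m$ is bounded in $L^\infty(0,\infty;H)$. It converges to a field $u$ locally uniformly on $(0,\infty)$ with values in $H$, and in $L^2(0,T;V)$ for every $T$.

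By \eqref{series}, the norm $\|R[\fa^m](t)\|_{L^1}$ is uniformly bounded and tends to zero for every $t$. We may thus pass to the limit in \eqref{weak sub} and obtain \eqref{weak}. In particular $u(t)\rightharpoonup u^0$ as $t\to0$. Finally, we expand $\E[v_m]$ and use \eqref{stage} and \eqref{series}. This bounds the left-hand side of \eqref{ci energy} by $3\sum_m\delta_m=\omega$.
\end{proof}

\section{Construction of subsolutions}\label{sec sub}

The goal of this section is a subsolution with prescribed datum and almost no excess of energy.

\subsection{A bounded friction stress}\label{subsec friction}
Fix a bounded function $\zeta\in W\cap C^1(\Omega)$ with $\zeta>0$ in $\Omega$ and $\|\zeta\|_W\le1$. It can be obtained as a rapidly convergent series of nonnegative test functions. Let $W_{\rm sym}$ be the space of symmetric matrix fields in $W$.

\begin{lemma}[Solutions with friction]\label{lem friction}
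Let $u^0\in H$. Let $\eta$ be bounded and continuous on $[0,\infty)$, and positive on $(0,\infty)$. Then there are
\[
U\in C_{\rm weak}([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V),\qquad G\in L^\infty(0,\infty;W_{\rm sym}),
\]
with $\|G(t)\|_W\le1$ for almost every $t$ and $\E[U](t)\le E^0$ for every $t$, such that
\begin{equation}\label{weak friction}
\ip{U(t)}{\varphi}=\ip{u^0}{\varphi}+\int_0^t\Big(\int\big(U\otimes U+\eta\zeta G\big):\nabla\varphi\,dx-\nu\ip{\partial_3U}{\partial_3\varphi}\Big)\,ds
\end{equation}
for all $t\ge0$ and all $\varphi\in\D$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We define the friction. For $U\in\D$, the Riesz theorem gives $\Gamma U\in W_{\rm sym}$ with
\[
(\Gamma U,M)_W=-\int\zeta M:\nabla U\,dx\qquad\text{for all }M\in W_{\rm sym}.
\]
Set $X(U):=\|\Gamma U\|_W$. We claim that, for each $\chi\in C_c^\infty(\Omega)$,
\begin{equation}\label{half}
\|\chi U\|_{H^{1/2}(\R^3)}\le C_\chi\big(X(U)+\|U\|_W\big).
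\end{equation}
Indeed, let $h=\chi U$ and let $M\in C_c^\infty(\R^3)$ be symmetric. Using $\chi M/\zeta$ in the definition of $\Gamma U$, we get
\[
\Big|\int M:\nabla h\,dx\Big|\le C_\chi\big(X(U)+\|U\|\big)\big(\|M\|+\|\partial_3M\|\big).
\]
The symmetric part of $\kappa\otimes\hat h(\kappa)$ has squared norm at least $\frac12|\kappa|^2|\hat h(\kappa)|^2$. Hence
\[
\int\frac{|\kappa|^2|\hat h|^2}{1+\kappa_3^2}\,d\kappa\le C_\chi\big(X(U)+\|U\|\big)^2 .
\]
We also have $\int(1+\kappa_3^2)|\hat h|^2\,d\kappa\le C_\chi\|U\|_W^2$. The Cauchy--Schwarz inequality yields \eqref{half}.

\medskip
{\bf Step 2.} We use the Galerkin method. Choose an $L^2$-orthonormal sequence $\varphi_m\in\D$ whose span is dense in $\D$ for the norm $\|\varphi\|_W+\|\nabla\varphi\|_{L^\infty}$. Let $U_N(t)\in\operatorname{span}(\varphi_1,\dots,\varphi_N)$ satisfy \eqref{weak friction} for $\varphi=\varphi_1,\dots,\varphi_N$, with $G$ replaced by
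\[
G_N:=\frac{\Gamma U_N}{\sqrt{1+X_N^2}},\qquad X_N:=X(U_N).
\]
This is a system of ordinary differential equations, and $\|G_N\|_W\le1$. Testing with $U_N$ gives
\[
\E[U_N](t)+\int_0^t\frac{\eta\,X_N^2}{\sqrt{1+X_N^2}}\,ds\le E^0 ,
\]
so $U_N$ is global. For each $m$, the functions $\ip{U_N}{\varphi_m}$, $N\ge m$, are uniformly Lipschitz in time. Along a subsequence, we therefore have $U_N(t)\rightharpoonup U(t)$ in $H$ for every $t$, with $U$ weakly continuous. We may also assume that $U_N\rightharpoonup U$ in $L^2_{\rm loc}([0,\infty);V)$ and that $G_N\rightharpoonup G$ weakly-$*$ in $L^\infty(0,\infty;W_{\rm sym})$. Lower semicontinuity gives $\E[U]\le E^0$.

It remains to treat the quadratic term. Since $X^2/\sqrt{1+X^2}\ge X-1$, the sequence $X_N$ is bounded in $L^1(s,T)$ whenever $0<s<T$. By \eqref{half}, $\chi U_N$ is bounded in $L^1(s,T;H^{1/2})$. Thus the part of $\chi U_N$ with frequencies $|\kappa|>K$ is $O(K^{-1/2})$ in $L^1(s,T;L^2)$, uniformly in $N$. The part with $|\kappa|\le K$ converges strongly in $L^2$ at each time, because $U_N(t)$ converges weakly and $\chi$ has compact support. Hence $\chi U_N\to\chi U$ in $L^1(s,T;L^2)$. By the energy bound, the convergence holds in $L^2(0,T;L^2)$ as well. This gives \eqref{weak friction} for each $\varphi_m$, and then for all $\varphi\in\D$ by density.
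\end{proof}

\subsection{Averaging in time}

\begin{proposition}[Subsolutions with small excess]\label{prop sub}
For every $u^0\in H$ and every gauge $\omega$, there is a subsolution $(v,\fa)$ with datum $u^0$ such that $\fa$ is locally finite and
\[
\E[v]+\E[\fa]\le E^0+\omega\qquad\text{on }(0,\infty).
\]
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $\nu$ and $E^0$. It suffices to obtain the bound $E^0+C\omega$, since $\omega$ can then be replaced by $\omega/C$. Let $(U,G)$ be given by Lemma \ref{lem friction} with $\eta(t):=e^{-t}\omega(t)$. Note that
\begin{equation}\label{eta}
\eta(t)+\int_0^t\eta\,ds\le2\omega(t).
\end{equation}

{\bf Step 1.} We choose the scales. Set $\omega_i:=\frac132^{-|i|}\omega(2^{i-1})$. Then
\begin{equation}\label{sum omega}
\sum_{i:\ J_i\cap(0,t]\ne\emptyset}\omega_i\le\omega(t).
\end{equation}
Let $\xi_{ij}$ and $\gamma_{ij}$ be given by Lemma \ref{lem nash} with $\theta=\omega_i$. Let $L_i$ be the sum over $j$ of the squares of the Lipschitz constants of $\gamma_{ij}$.

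Given numbers $\ell_i\in(0,2^i)$, define the probability measures
\[
d\mu_t(s):=\sum_i\frac{\psi_i(t)^2}{\ell_i}\,\mathbf 1_{(0,\ell_i)}(s)\,ds
\]
and write $\overline F(t):=\int F(t+s)\,d\mu_t(s)$. We set $U_i(t):=\ell_i^{-1}\int_0^{\ell_i}U(t+s)\,ds$ and
\[
\tilde v:=\overline U=\sum_i\psi_i^2U_i,\qquad f:=\sum_i(\psi_i^2)'\,(U_i-U),\qquad Y(t):=\int\|U(t+s)-U(t)\|_W^2\,d\mu_t(s).
\]
The field $\tilde v$ is continuous from $(0,\infty)$ to $V$, and $\tilde v(t)\rightharpoonup u^0$ as $t\to0$.

Translations are continuous in $L^2_{\rm loc}([0,\infty);V)$. We can therefore choose the $\ell_i$ so small that, for every $i$,
\begin{equation}\label{scales}
\int_{J_i}\Big(\nu L_iY+\nu\big|\|\partial_3\tilde v\|^2-\|\partial_3U\|^2\big|+\|f\|\Big)\,dt\le\omega_i ,
\end{equation}
and that $\eta(t+s)\le2\eta(t)$ for $t\in J_i$ and $0\le s\le\ell_i$. Indeed, the integral in \eqref{scales} involves only $\ell_{i-1},\ell_i,\ell_{i+1}$ and tends to zero with them. So each $\ell_i$ is subject to finitely many smallness conditions.

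Averaging \eqref{weak friction} and using $\sum_i(\psi_i^2)'=0$, we find that
\begin{equation}\label{avg eq}
\partial_t\tilde v+\Div\big(\tilde v\otimes\tilde v+R_1+\zeta\,\overline{\eta G}\big)-\nu\partial_3^2\tilde v=f
\end{equation}
when tested against $\D$. Here $R_1$ is the covariance
\[
R_1(t):=\int\big(U(t+s)-\tilde v(t)\big)\otimes\big(U(t+s)-\tilde v(t)\big)\,d\mu_t(s).
\]
Since we average over later times, the inequality $\E[U]\le E^0$ gives
\[
\frac12\|\tilde v(t)\|^2+\frac12\int\tr R_1(t)\,dx=\frac12\,\overline{\|U\|^2}(t)\le E^0-\nu\int_0^t\|\partial_3U\|^2\,ds .
\]
Together with \eqref{sum omega} and \eqref{scales}, this yields
\begin{equation}\label{avg energy}
\E[\tilde v]+\frac12\int\tr R_1\,dx\le E^0+\omega,\qquad\int_0^t\|f\|\,ds\le\omega(t).
\end{equation}

\medskip
{\bf Step 2.} We remove the force $f$. Let $A$ be the nonnegative self-adjoint operator on $H$ associated with the closed form $\nu\ip{\partial_3\cdot}{\partial_3\cdot}$ on $V$, and set
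\[
b(t):=-\int_0^te^{-(t-s)A}f(s)\,ds .
\]
Then $b\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ and $\|b(t)\|\le\int_0^t\|f\|\,ds$. The energy identity for $b$ gives
\begin{equation}\label{b}
\E[b](t)\le\int_0^t\|f\|\,\|b\|\,ds\le\frac12\,\omega(t)^2 .
\end{equation}
Let $v:=\tilde v+b$ and $c:=2\tilde v+b$. Then $\E[v]\le\E[\tilde v]+C\omega$ and $\nA c\le C$. By \eqref{avg eq}, the field $v$ satisfies \eqref{weak sub} with $R[\fa]$ replaced by $R_1+R_2+R_3$, where
\[
R_2:=\zeta\,\overline{\eta G},\qquad R_3:=-\tfrac12(b\otimes c+c\otimes b).
\]

\medskip
{\bf Step 3.} We represent the covariance. Define
\[
a_{ij}(t):=\psi_i(t)\Big(\int\gamma_{ij}\big(U(t+s)-\tilde v(t)\big)^2\,d\mu_t(s)\Big)^{1/2}.
\]
The map $t\mapsto a_{ij}(t)^2$ is continuous with values in $L^1$, because $U$ is bounded and $\tilde v$ is continuous in $L^2$. Since $a_{ij}\ge0$, it follows that $a_{ij}$ is continuous with values in $L^2$. By Lemma \ref{lem mean}, $a_{ij}(t)\in W$ and
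\[
\sum_j\|\partial_3a_{ij}(t)\|^2\le\psi_i^2L_i\int\|\partial_3(U(t+s)-\tilde v(t))\|^2\,d\mu_t(s)\le\psi_i^2L_i\,Y(t).
\]
The last inequality holds because the mean minimizes the quadratic deviation. The family $\fa_1:=\{(a_{ij},\xi_{ij})\}$ is locally finite, and Lemma \ref{lem nash} gives
\[
R[\fa_1]=R_1+\Big(\sum_i\psi_i^2\omega_i\Big)(\tr R_1)\,\id\simeq R_1 .
\]
Taking the trace and using \eqref{sum omega}, \eqref{scales} and $\frac12\int\tr R_1\,dx\le E^0$, we get
\begin{equation}\label{a1}
\E[\fa_1]\le\frac12\int\tr R_1\,dx+3E^0\omega+\omega .
\end{equation}

\medskip
{\bf Step 4.} We represent the two remaining stresses. Write $R_2=(\eta^{1/2}\zeta)\,(\eta^{-1/2}\overline{\eta G})$. Both factors are continuous from $(0,\infty)$ to $W$, and their squared norms in $W$ are at most $4\eta$. By Lemma \ref{lem product} and \eqref{eta}, there is a finite family $\fa_2$ with $R[\fa_2]\simeq R_2$ and $\E[\fa_2]\le C\omega$.

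For $R_3$ we use the factors $\omega^{1/2}c$ and $\omega^{-1/2}b$. Since $\omega$ is nondecreasing, $\E[\omega^{1/2}c]\le\omega\,\E[c]\le C\omega$. For the other factor, fix $t$ and split $(0,t]$ into the intervals on which $2^{-m-1}\omega(t)<\omega\le2^{-m}\omega(t)$, $m\ge0$. By \eqref{b},
\[
\E[\omega^{-1/2}b](t)\le\frac{\omega(t)}2+\sum_{m\ge0}\frac{2^{m+1}}{\omega(t)}\cdot\frac{4^{-m}\omega(t)^2}2\le3\,\omega(t).
\]
Lemma \ref{lem product} gives a finite family $\fa_3$ with $R[\fa_3]\simeq R_3$ and $\E[\fa_3]\le C\omega$.

Let $\fa$ be the union of $\fa_1$, $\fa_2$ and $\fa_3$. Then $(v,\fa)$ is a subsolution with datum $u^0$, and $\fa$ is locally finite. Adding these bounds to \eqref{avg energy} and \eqref{a1}, we conclude that $\E[v]+\E[\fa]\le E^0+C\omega$.
\end{proof}

\section{Application to the Cauchy problem}\label{sec cauchy}

We need two simple observations. The first one is that the initial datum is attained uniformly.

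\begin{lemma}[Behavior at the initial time]\label{lem initial}
For each $u^0\in H$ there is a function $r$, with $r(t)\to0$ as $t\to0$, such that every weak solution with datum $u^0$ and $\E[u]\le E^0+2$ satisfies
\[
\|u(t)-u^0\|^2\le2\big(\E[u](t)-E^0\big)+r(t).
\]
\end{lemma}

\begin{proof}
By \eqref{weak}, we have $|\ip{u(t)-u^0}{\varphi}|\le C_\varphi t$ for $\varphi\in\D$, where $C_\varphi$ does not depend on $u$. Since $\D$ is dense in $H$, it follows that $\ip{u(t)-u^0}{u^0}\to0$ as $t\to0$, uniformly in $u$. We conclude with the identity
\[
\|u(t)-u^0\|^2=\|u(t)\|^2-\|u^0\|^2-2\ip{u(t)-u^0}{u^0}.\qedhere
\]
\end{proof}

The second one is that energy can be added to a subsolution without changing its equation. Fix $\chi\in C_c^\infty(\Omega)$ with $\frac32\|\chi\|^2=1$, and set $K:=3\nu\|\partial_3\chi\|^2$. For $\vartheta\in C_c^\infty(0,\infty)$, let $\fc_\vartheta$ consist of the three pairs $(\vartheta(t)\chi(x),e_l)$, where $(e_l)$ is the canonical basis. Then
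\begin{equation}\label{filler}
R[\fc_\vartheta]=\vartheta^2\chi^2\,\id\simeq0,\qquad\E[\fc_\vartheta](t)=\vartheta(t)^2+K\int_0^t\vartheta^2\,ds .
\end{equation}

\subsection{Existence for all data}

\begin{proof}[Proof of Theorem \ref{thm gauge}]
Let $(v,\fa)$ be given by Proposition \ref{prop sub} with the gauge $\omega/3$. Choose $\vartheta$ with $\vartheta(1)\neq0$ and $\E[\fc_\vartheta]\le\omega/3$. For $\beta\in[0,1]$ and $N\ge3$, we apply Proposition \ref{prop ci} to $(v,\fa\cup\fc_{\beta\vartheta})$ with the gauge $\omega/N$. The resulting solution $u_{\beta,N}$ satisfies $\E[u_{\beta,N}]\le E^0+\omega$. By Lemma \ref{lem initial}, it is strongly continuous at $t=0$ as well. Moreover,
\[
\lim_{N\to\infty}\E[u_{\beta,N}](1)=\E[v](1)+\E[\fa](1)+\beta^2\,\E[\fc_\vartheta](1).
\]
These limits fill a nontrivial interval, so infinitely many of the $u_{\beta,N}$ are distinct.
\end{proof}

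\begin{proof}[Proof of Theorem \ref{thm main}]
If $u^0=0$, we take $u=0$. Otherwise $u^0$ is a nonzero element of $L^2(\R^3)$, so it is not independent of $x_3$. Hence there is $\psi\in C_c^\infty(\R^3;\R^3)$ with $\|\psi\|=1$ and $2c:=\ip{u^0}{\partial_3\psi}>0$.

By Lemma \ref{lem initial}, there is $t_0\in(0,1]$ with the following property. Every weak solution with datum $u^0$ and $\E[u](t)\le E^0+\min(t,1)$ satisfies $\ip{u(t)}{\partial_3\psi}\ge c$ on $[0,t_0]$. For almost every such $t$ we have $u(t)\in W$, and an integration by parts in $\R^3$ gives $\|\partial_3u(t)\|\ge c$. Therefore
\[
\nu\int_0^t\|\partial_3u\|^2\,ds\ge\nu c^2\min(t,t_0)\qquad\text{for all }t\ge0 .
\]
We now apply Theorem \ref{thm gauge} with $\omega(t):=\min(1,\varepsilon\nu c^2)\,\min(t,t_0)$. Each of the solutions obtained satisfies
\[
\E[u](t)\le E^0+\omega(t)\le E^0+\varepsilon\nu\int_0^t\|\partial_3u\|^2\,ds ,
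\]
which is \eqref{eps ineq}.
\end{proof}

\subsection{Density of data with the full energy inequality}
We take as new datum the value of a solution at a well-chosen positive time, and we restart the construction later. This use of two successive convex integrations goes back to \cite{DLS2}; we follow the time shift argument of \cite[Section 4.2]{CVY}.

\begin{proof}[Proof of Theorem \ref{thm dense}]
Let $u^0\in H$ and $\delta\in(0,1)$, and set $\omega(t):=\frac\delta8\min(t,1)$. Let $(v,\fa)$ be given by Proposition \ref{prop sub}. Since $v(t)\rightharpoonup u^0$ as $t\to0$, we can choose $\tau>0$ so small that
\[
\tfrac12\|v(\tau/2)\|^2\ge E^0-\tfrac\delta8,\qquad K\tau\le\tfrac18,\qquad r\le\delta\ \text{ on }(0,\tau].
\]
Take $\vartheta\in C_c^\infty(0,\tau)$ with $\vartheta^2\le\delta$ and $\vartheta(\tau/2)^2=\delta$. Let $u$ be the solution given by Proposition \ref{prop ci} for $(v,\fa\cup\fc_\vartheta)$ and the gauge $\omega$. By \eqref{ci energy} and \eqref{filler},
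\[
\E[u]\le E^0+\vartheta^2+\tfrac38\delta,\qquad\E[u](\tau/2)\ge E^0+\tfrac34\delta .
\]
Let $s$ maximize the continuous function $\E[u]$ on $[\tau/2,\tau]$, and set $u^1:=u(s)$. Then
\begin{equation}\label{room}
\E[u](\tau)\le\E[u](s)-\tfrac38\delta ,
\end{equation}
and Lemma \ref{lem initial} gives $\|u^1-u^0\|^2\le4\delta$.

By Theorem \ref{thm gauge}, there are infinitely many solutions $\hat u\in C([0,\infty);H)$ with datum $u(\tau)$ and $\E[\hat u]\le\frac12\|u(\tau)\|^2+\delta/8$. For each of them, define
\[
\tilde u(t):=\begin{cases}u(s+t),&0\le t\le\tau-s,\\ \hat u(s+t-\tau),&t\ge\tau-s .\end{cases}
\]
This is a weak solution in $C([0,\infty);H)$ with datum $u^1$. For $t\le\tau-s$, the choice of $s$ gives
\[
\E[\tilde u](t)-\tfrac12\|u^1\|^2=\E[u](s+t)-\E[u](s)\le0 .
\]
For $t\ge\tau-s$, the same quantity is at most $\E[u](\tau)-\E[u](s)+\delta/8$, which is negative by \eqref{room}. Thus $u^1$ has the required property. Since $u^0$ and $\delta$ are arbitrary, the set of such data is dense in $H$.
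\end{proof}

\begin{remark}
The dimension enters the argument essentially only through the choice of $k$ in Proposition \ref{prop step}. With the obvious changes of notation and of constants, the proofs apply in open subsets of $\R^n$ when the viscosity acts in at least one and at most $n-2$ directions. They do not apply to the three-dimensional equations with two viscous directions.
\end{remark}

\end{document}
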